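\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\T}{\hspace*{.3in}}

\title{Linear-Time Path and Tree Partitioning by Contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent
{\bf Abstract.}
We give a short proof that one can find, in deterministic linear time, $k$ edges of a vertex-weighted tree whose removal maximizes the weight of the lightest component. The same algorithm and the same proof handle the problem of minimizing the heaviest component of a path. The algorithm contracts the tree, and records in a sorted table how the greedy feasibility test acts on each contracted path. When two heavy paths are joined, a third of their table rows disappear, and these rows pay for the work. The only result that we use without proof is linear-time median selection.

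\bigskip\noindent
{\bf Key words and phrases.}
Max-min, min-max, parametric search, path partitioning, prune-and-search, tree contraction, tree partitioning.

\section{Introduction}

Parametric search locates an optimal value $\lambda^*$ by means of a feasibility test, which tells on which side of $\lambda^*$ a given number lies. Megiddo \cite{M} showed that a parallel algorithm is a good source of numbers to test, because a single test at the median settles half of a batch of comparisons. Cole \cite{C} saved further tests by moving on before a batch is completely settled. These methods still make logarithmically many tests or more, so a linear-time test does not by itself yield a linear-time algorithm.

In the {\it max-min tree $k$-partitioning problem}, the input is an $n$-vertex tree $T$ with nonnegative vertex weights, together with a positive integer $k<n$. We must remove $k$ edges so that the lightest of the $k+1$ components is as heavy as possible. Perl and Schach \cite{PS} solved the problem in polynomial time. Megiddo \cite{M} obtained $O(n\log^3 n)$ time, and Cole \cite{C} obtained $O(n\log^2 n)$. In the {\it min-max} problem \cite{BSP}, the heaviest component is instead to be as light as possible.

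Frederickson \cite{F} gave the first linear-time algorithms, based on the idea of making the feasibility test faster as the search proceeds. Frederickson and Zhou \cite{FZ} gave a second treatment, intended to be easier to verify, for max-min on trees and for both problems on paths. Their path algorithm searches sorted matrices \cite{FJ} under a synthetic weighting, and relies on an amortized analysis of path compression. Their tree algorithm adds three selection sets, overlapping subpaths, red-black trees, and a case analysis of where the test spends its time. Gawrychowski, Krasnopolsky, Mozes and Weimann \cite{GKMW} recast Frederickson's method for the dispersion problem, which on a path is equivalent to max-min partitioning. They search sorted matrices over a hierarchy of $\log^* n$ tree decompositions, and reach linear time by sharing work among the levels.

We prove the linear bounds of \cite{FZ} with one algorithm that needs none of this machinery. The algorithm is deterministic, its time bound holds in the worst case for every $k$, and the weights may be any nonnegative reals. We only add, subtract and compare weights, at unit cost.

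The algorithm maintains a partition of the remaining tree into $m$ paths. Each path has a table that describes the greedy test on it, so that a whole test takes $O(m\log(2n/m))$ time. A round reduces $m$ by a constant factor, using a number of tests that is polylogarithmic in $n/m$. Hence the tests take linear time in total. The difficulty is to avoid spending $\Theta(n)$ time per round on building tables, and two observations remove it. First, two adjacent paths whose union is lighter than the test value can be joined in constant time. Second, joining two paths that are each at least as heavy as the test value destroys a third of their rows (Lemma~\ref{lem:compose}). Given any four consecutive paths, either the first observation applies to the lower or the upper pair, or the second applies to these two pairs.

Most of our ingredients are known. Speeding up the test, precomputing the consequences of each possible first cut on a subpath, and pruning leaf paths all come from \cite{F,FZ}. Our charging of work to vanishing rows is a relative of the credits that pay for gluing subpaths in \cite{FZ}. Leaving a small fraction of the subproblems unresolved is also done in \cite{F,GKMW}. The rounds follow the rake-and-compress contraction of Miller and Reif \cite{MR}, simulated in the manner of \cite{M}, and Lemma~\ref{lem:merge} is a standard parallel merge \cite{AS,OGMSB}. Our contribution is the shrinking lemma, the rule for four paths, and the short analysis that they permit.

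Section~\ref{sec:tools} reviews the feasibility test and the tools of the search. Section~\ref{sec:path} develops the tables for paths. Section~\ref{sec:tree} gives the algorithm and its analysis.

\section{Tools for parametric search}
\label{sec:tools}

We begin with the usual greedy feasibility tests \cite{KM,M}, written in a form that covers both problems. We then describe how to compute with a test value that is not yet known.

Root $T$ at any vertex. For the min-max problem, $T$ is a path, and we root it at one end. Let $w_v$ be the weight of vertex $v$, and let $\lambda^*$ be the optimal value. Define
\[
\begin{array}{lll}
\rho_v=0, & \lambda_0=0 & \mbox{for max-min},\\
\rho_v=w_v, & \lambda_0=\max_v w_v & \mbox{for min-max}.
\end{array}
\]
In both cases $\lambda_0\le\lambda^*$. Our algorithm will increase some weights $w_v$, but will never change $\rho_v$. After Lemma~\ref{lem:greedy}, we use only that $0\le\rho_v\le w_v$.

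A {\it state} is a pair $(c,x)$ consisting of an integer {\it count} $c\ge0$ and a real {\it load} $x\ge 0$. We add states componentwise and order them lexicographically. For a test value $\lambda>\lambda_0$, let
\[
f_v(c,x)=
\begin{cases}
(c,\;x+w_v) & \mbox{if } x+w_v<\lambda,\\
(c+1,\;\rho_v) & \mbox{otherwise}.
\end{cases}
\]
In the second case we say that $v$ {\it fires}. The {\it greedy scan} visits the vertices from the bottom up. Each vertex $v$ outputs the result of applying $f_v$ to the sum of the outputs of its children, where an empty sum is $(0,0)$. Let $N(\lambda)$ be the count output by the root, which is the number of vertices that fire.

\begin{lemma}
\label{lem:greedy}
For $\lambda>\lambda_0$, we have $\lambda\le\lambda^*$ if and only if $N(\lambda)>k$. Given $\lambda^*$, an optimal partition can be found in $O(n)$ time.
\end{lemma}

\begin{proof}
Consider max-min. If we cut the edge above each firing vertex other than the root, then every firing vertex is the top of a component of weight at least $\lambda$. If $N(\lambda)>k$, choose $k+1$ of these components and grow them by a graph search until they partition $T$. This shows that $\lambda\le\lambda^*$. Conversely, every connected set of weight at least $\lambda$ contains a firing vertex, since otherwise its top vertex would output a load of at least $\lambda$ without firing. Thus $\lambda\le\lambda^*$ implies $N(\lambda)>k$. The construction with $\lambda=\lambda^*$ gives an optimal partition, unless $\lambda^*=0$, in which case any $k$ edges will do.

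Consider min-max. The leaf does not fire, since $\lambda>\lambda_0$. Cutting the edge below each firing vertex leaves components of weight less than $\lambda$. If $N(\lambda)\le k$, add arbitrary cuts until there are $k$. This shows that $\lambda^*<\lambda$. Conversely, list the leaf and the firing vertices in order. Consecutive members of this list are the endpoints of $N(\lambda)$ edge-disjoint subpaths, each of weight at least $\lambda$. If $N(\lambda)>k$, any $k$ cuts leave one of them intact, so $\lambda\le\lambda^*$. For an optimal partition, use the construction with $\lambda$ just above $\lambda^*$, that is, with ``$\le\lambda^*$'' in place of ``$<\lambda$''.
\end{proof}

\begin{lemma}
\label{lem:mono}
Each $f_v$ is nondecreasing.
\end{lemma}

\begin{proof}
We always have $(c,\rho_v)\le f_v(c,x)\le(c+1,\rho_v)$, which handles two states with different counts. For a fixed count $c$, the value $f_v(c,x)$ increases with $x$ until $v$ fires, and from then on it equals $(c+1,\rho_v)$.
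\end{proof}

The search maintains bounds $\lambda_1\le\lambda^*<\lambda_2$, starting from $\lambda_1=\lambda_0$ and $\lambda_2=\infty$. Let $I$ be the open interval $(\lambda_1,\lambda_2)$. To {\it test} a number $z\in I$ is to compute $N(z)$, and then to set $\lambda_1\leftarrow z$ if $N(z)>k$ and $\lambda_2\leftarrow z$ otherwise.

Our procedures will access $\lambda$ only through {\it questions} of the form ``is $z\ge\lambda$?'', where $z$ is a known number. A question is {\it open} if $z\in I$, and {\it settled} otherwise. A settled question has the same answer for all $\lambda\in I$. Therefore, if all the questions asked by a procedure are settled, its output is correct for all $\lambda\in I$ at once, and it remains so when $I$ shrinks.

A {\it batch} is a set of questions that are posed together, before any of them is answered. In stating the running time of a procedure, we count one unit for each question. Testing the median of the open questions in a batch settles at least half of them. The median of $q$ numbers can be found deterministically in $O(q)$ time \cite{BFPRT}. Thus $t$ such tests leave at most $q/2^t$ of $q$ questions open, and the work apart from the tests is $O(q+q/2+\cdots)=O(q)$.

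\begin{lemma}
\label{lem:merge}
Let $x_1\le\cdots\le x_a$ and $e_1\le\cdots\le e_b$ be nonempty arrays. In $O(a+b)$ time and $O(\log(a+b))$ batches we can find, for every $i$, the number of indices $j$ with $x_i-e_j\ge\lambda$.
\end{lemma}

\begin{proof}
It suffices to merge the numbers $x_i$ with the numbers $y_j=e_j+\lambda$, placing $y_j$ before $x_i$ exactly when $x_i-e_j\ge\lambda$. Each comparison is one question. Let $h=\lceil\log_2(a+b)\rceil$, and do the following in parallel for all $t=0,h,2h,\ldots$ less than $a+b$. For $\max(0,t-b)<i\le\min(a,t)$, the item $x_i$ is among the first $t$ items of the merged list if and only if it precedes $y_{t-i+1}$. So a binary search finds how many of the first $t$ items come from each list. From there, ordinary merging produces the next $h$ items, or as many as remain. There are $\lceil(a+b)/h\rceil$ values of $t$, and each needs $O(h)$ steps.
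\end{proof}

\section{Summarizing a Path}
\label{sec:path}

We now represent the action of the greedy scan on a path by a table, and show how to combine the tables of adjacent paths. The value $\lambda$ is fixed in this section, but is accessible only through questions.

A {\it segment} is a path that runs upward in the rooted tree, in which every vertex except possibly the lowest has exactly one child. For a segment $P$, let $W_P$ be its weight, and let $F_P$ be the map that applies the functions $f_v$ of its vertices from the lowest to the highest. This map is nondecreasing by Lemma~\ref{lem:mono}, and
\[
F_P(c,x)=(c,0)+F_P(0,x).
\]
Call $P$ {\it heavy} if $W_P\ge\lambda$, and {\it light} otherwise. We write $AB$ for a segment with lower part $A$ and upper part $B$, so that $F_{AB}=F_B\circ F_A$.

The output of a segment is determined by the first vertex that fires in it, if there is one. This suggests the following definition. A {\it table} for $P$ is a list of {\it rows} $(d_1,s_1),\ldots,(d_a,s_a)$, with {\it keys} $0\le d_1\le\cdots\le d_a\le W_P$ and states $s_i$, such that for every $x\ge0$,
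\begin{equation}
\label{eq:table}
F_P(0,x)=
\begin{cases}
s_i & \mbox{if $i$ is the last index with } x+W_P-d_i\ge\lambda,\\
(0,\;x+W_P) & \mbox{if there is no such index}.
\end{cases}
\end{equation}
In the first case we say that $x$ {\it selects} row $i$. One may think of $d_i$ as the weight of $P$ above the first vertex that fires. If $P$ is heavy, then some vertex always fires, so every $x$ selects a row. A table is {\it tidy} if its states are in nondecreasing order and have at most two different counts.

\begin{lemma}
\label{lem:concat}
Given tables for $A$ and $B$, list the rows of $B$, followed by the row $(d+W_B,\,F_B(s))$ for each row $(d,s)$ of $A$ in order. The result is a table for $AB$.
\end{lemma}

\begin{proof}
The keys are sorted and lie in $[0,W_{AB}]$. Note that $x+W_{AB}-(d+W_B)=x+W_A-d$. So if $x$ selects the row $(d,s)$ of $A$, then it selects the corresponding new row, whose state is $F_B(s)=F_{AB}(0,x)$. If $x$ selects no row of $A$, then $F_{AB}(0,x)=F_B(0,x+W_A)$. In this case, rule~(\ref{eq:table}) for the new list at $x$ coincides with the rule for $B$ at $x+W_A$.
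\end{proof}

The {\it plain list} of $P$ has one row $(d_v,\,(1,d_v+\rho_v))$ for each vertex $v$ of $P$, from the top down, where $d_v$ is the total weight of the vertices of $P$ strictly above $v$.

\begin{corollary}
\label{cor:plain}
If $P$ is a single vertex or is light, then its plain list is a tidy table.
\end{corollary}

\begin{proof}
For a single vertex, (\ref{eq:table}) is the definition of $f_v$. For a light segment $AB$, use induction and Lemma~\ref{lem:concat}. Each state $(1,r)$ in the plain list of $A$ has $r\le W_A$, so $F_B(1,r)=(1,r+W_B)$, as required. The list is tidy because $0\le\rho_v\le w_v$.
\end{proof}

The last assertion of the next lemma is what makes our algorithm linear.

\begin{lemma}
\label{lem:compose}
Suppose that tidy tables for $A$ and $B$ are given as arrays of $a$ and $b$ rows. In $O(a+b)$ time and $O(\log(a+b))$ batches we can compute a tidy table for $AB$ with at most $a+b$ rows. If $A$ and $B$ are both heavy, then this table has at most $\frac23(a+b)$ rows.
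\end{lemma}

\begin{proof}
First we build the table of Lemma~\ref{lem:concat}. For each state $(c,r)$ of $A$, we need to know which row of $B$, if any, is selected by $r$. The table of $A$ is tidy, so the numbers $r+W_B$ form at most two sorted runs. We apply Lemma~\ref{lem:merge} to each run and the keys of $B$.

Let $d_1\le\cdots\le d_{a+b}$ be the keys of the resulting table. Row $i<a+b$ is never selected if $d_{i+1}=d_i$ or if $W_{AB}-d_{i+1}\ge\lambda$. Every other row $i$ is selected by $x=\max(0,\lambda+d_i-W_{AB})$. Using one more batch, delete the rows that are never selected. Then delete each row whose state equals that of its predecessor. Neither step changes the right side of~(\ref{eq:table}).

Every remaining row is selected by some $x$, and later rows are selected by larger $x$. Since $F_{AB}$ is nondecreasing, the remaining states are strictly increasing. From $(0,0)\le(0,x)\le(1,0)$ we get
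\[
F_{AB}(0,0)\;\le\;F_{AB}(0,x)\;\le\;(1,0)+F_{AB}(0,0).
\]
So at most two counts occur, and the table is tidy.

Now let $A$ and $B$ be heavy. The number of rows is at most the number of different values of $F_{AB}(0,x)$. Every $x$ selects a row of $A$, say with state $(c,r)$, and $r$ selects a row of $B$, say with state $s$. Then $F_{AB}(0,x)=(c,0)+s$. This value is determined by the row of $A$, for which there are $a$ choices. It is also determined by $c$ and $s$, for which there are at most $2b$ choices. Finally, $\min(a,2b)\le\frac23a+\frac13(2b)=\frac23(a+b)$.
\end{proof}

We illustrate the lemma on the max-min example of \cite{FZ}, with $12<\lambda<15$. Let $A$ have weights $6,11,9,2$ and let $B$ have weights $1,15,7,8$, from the bottom up. A table for $A$ is $(11,(1,11)),\,(22,(2,2))$, and a table for $B$ is $(15,(2,0)),\,(30,(3,0))$. Lemma~\ref{lem:concat} appends $(42,(3,0))$ and $(53,(4,0))$ to the rows of $B$. Since $W_{AB}-42=17\ge\lambda$, only the two appended rows survive. The load $0$ selects the first of them, so $N(\lambda)=3$.

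\section{Partitioning a Tree}
\label{sec:tree}

This section uses the tables to contract the whole tree. A path is a special case, so the min-max problem needs no separate treatment.

\subsection{The Tree Algorithm}

We maintain an integer $K$ and a weighted tree $T'$ whose vertices are partitioned into $m$ segments. The segments themselves form a rooted tree, in which the children of a segment hang from its lowest vertex. The invariant is that for every $\lambda\in I$,
\begin{enumerate}
\item[(a)] $N(\lambda)$ equals $K$ plus the number of vertices that fire in the greedy scan of $T'$, and
\item[(b)] the list stored with each segment is a tidy table for that segment.
\end{enumerate}
Initially $K=0$, $T'=T$, and each vertex is a segment that stores its plain list. We call an evaluation of $F_P$ by rule~(\ref{eq:table}) a {\it lookup}. By the invariant, we can perform a test with $m$ lookups, visiting the segments from the bottom up.

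The algorithm works in rounds, and each round runs jobs of two kinds. The {\it size} of a job is the total number of rows in the tables of its segments.

There is a {\it rake} job for each leaf segment $P$. The job looks up $(c,r)=F_P(0,0)$. Its effect is to delete $P$, to add $c$ to $K$, and to add $r$ to the weight of the lowest vertex of the parent segment, if there is one.

The segments that have exactly one child form maximal chains. We cut each chain into groups of four consecutive segments, with at most three segments left over. There is a {\it compress} job for each group $P_1,P_2,P_3,P_4$, listed from the bottom up. The job first asks whether $P_1P_2$ and $P_3P_4$ are heavy.
\begin{enumerate}
\item If at least one of them is light, the job chooses a light one. Its effect is to make this pair a single segment that stores its plain list.
\item If both are heavy, the job writes out the four tables as arrays. It applies Lemma~\ref{lem:compose} to $P_1$ and $P_2$, then to $P_3$ and $P_4$, and then to $P_1P_2$ and $P_3P_4$. Its effect is to make the group a single segment that stores the resulting table.
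\end{enumerate}

The jobs of a round run side by side, and their effects are postponed to the end of the round. Thus all tests use the segments as they were at the start of the round, and a job can be abandoned at any time without harm.

\bigskip\noindent
\begin{minipage}{\textwidth}
{\bf Algorithm} {\it CONTRACT}\vspace{.05in}\\
\T Initialize $\lambda_1$, $\lambda_2$, $K$, and the segments.\\
\T {\bf while} $m>0$ {\bf do}\\
\T\T $S\leftarrow16n/m$\\
\T\T Form the jobs, and start those of size at most $S$.\\
\T\T {\bf for} $i\leftarrow1,2,\ldots$, as long as some job is running, {\bf do}\\
\T\T\T Collect the next batch of questions from every running job.\\
\T\T\T {\bf while} more than $n/(2^iS^2)$ of these questions are open {\bf do}\\
\T\T\T\T Test the median of the open questions.\\
\T\T\T {\bf endwhile}\\
\T\T\T Abandon each job that has an open question, and answer the others.\\
\T\T {\bf endfor}\\
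\T\T Apply the effects of the completed jobs, compress jobs first.\\
\T {\bf endwhile}\\
\T Output $\lambda_1$.
\end{minipage}

\subsection{Data Structures}

We store the tree of segments, and with each segment its weight, its number of rows, and its table. A table produced by Lemma~\ref{lem:compose} is kept in an array, where a lookup is a binary search. Only heavy segments receive arrays, and they stay heavy, because weights never decrease and $I$ only shrinks. Hence both members of a light pair store plain lists.

A plain list is kept implicitly, as a binary tree whose leaves are the vertices of the segment. To join a light pair $AB$, we create in constant time a new root that points to the trees of $A$ and $B$ and records $W_B$. The recorded weight stays correct, since only the lowest vertex of a segment ever changes its weight. No rebalancing is done.

A lookup at load $x$ first asks whether $x+W_P\ge\lambda$. If not, then no row is selected. Otherwise it descends from the root, starting with $d=0$. At the node for $AB$, the top vertex of $A$ has key $d+W_B$. If $x+W_P-d-W_B\ge\lambda$, we add $W_B$ to $d$ and move to $A$, and otherwise we move to $B$. We arrive at the vertex $v$ of the selected row with $d=d_v$. A traversal that maintains $d$ in the same way writes out the whole list in linear time.

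\subsection{Analysis of the Tree Algorithm}

We show that the output is correct and that $m$ decreases geometrically. We then bound the time for the tests and the time for everything else. When we discuss a round, $m$ denotes the number of segments at its start. No job increases the total number of rows, so this total is always at most $n$.

\begin{lemma}
\label{lem:correct}
The invariant is maintained, and if $m=0$ then $\lambda_1=\lambda^*$.
\end{lemma}

\begin{proof}
All questions of a completed job are settled, so its result is correct for every $\lambda\in I$. A compress job leaves $T'$ unchanged, and it preserves (b) by Corollary~\ref{cor:plain} or Lemma~\ref{lem:compose}. A rake job preserves (a), because receiving an extra load $r$ has the same effect on a vertex as having an extra weight $r$. For the parent segment $Q$, the new value of $F_Q(0,x)$ is the old value of $F_Q(0,x+r)$, and $W_Q$ grows by $r$. Rule~(\ref{eq:table}) depends on $x$ and $W_Q$ only through their sum, so the rows of $Q$ still form a tidy table. (A plain list also remains the plain list, as it does not involve the weight of the lowest vertex.)

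If $m=0$, then $N(\lambda)=K$ throughout $I$. Some values in $I$ exceed $\lambda^*$, so by Lemma~\ref{lem:greedy} all of them do. Hence $\lambda^*\le\lambda_1$, and so $\lambda^*=\lambda_1$.
\end{proof}

\begin{lemma}
\label{lem:progress}
A round abandons at most $n/S^2$ jobs, and leaves at most $\frac{31}{32}m$ segments.
\end{lemma}

\begin{proof}
Let there be $\ell$ rake jobs and $g$ compress jobs. Fewer than $2\ell$ segments are leaves or have two or more children, and each chain lies directly above a different one of them. Thus $m\le2\ell+3\cdot2\ell+4g$, so there are at least $m/8$ jobs. The jobs use disjoint sets of segments, so at most $n/S=m/16$ of them have size greater than $S$. At most $\sum_{i\ge1}n/(2^iS^2)=n/S^2\le m/256$ jobs are abandoned. Hence more than $m/32$ jobs are completed, and each of them reduces the number of segments.
\end{proof}

\begin{lemma}
\label{lem:tests}
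In any round, a lookup takes $O(\log S)$ time, and the tests take $O(m\log^3S)$ time in total.
\end{lemma}

\begin{proof}
An array has at most $S$ rows, since it was made by a job in an earlier round, when the size limit was smaller. After $j$ rounds the binary trees have height at most $j$. Lemma~\ref{lem:progress} gives $m\le(31/32)^jn$, so $j=O(\log S)$. Thus a lookup takes $O(\log S)$ time, and a test takes $O(m\log S)$ time.

By the bound on lookups and Lemma~\ref{lem:compose}, each started job uses $O(\log S)$ batches, so $i=O(\log S)$ throughout the for-loop. The number of questions in a batch is at most proportional to the size of the job, so iteration $i$ collects $O(n)$ questions. Each test at least halves the number that are open. Hence the iteration makes $O(\log(2^iS^2))=O(\log S)$ tests, and the round makes $O(\log^2S)$ tests.
\end{proof}

\begin{lemma}
\label{lem:work}
If a round decreases the total number of rows by $D$, then its work apart from the tests is $O(m\log S+D)$.
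\end{lemma}

\begin{proof}
Forming the jobs and applying their effects takes $O(m)$ time. The time to find medians is proportional to the number of questions, so it suffices to bound the time of the jobs. A rake job takes $O(\log S)$ time, and a compress job takes $O(1)$ time unless it reaches case~2. In case~2, a job of size $\sigma\le S$ takes $O(\sigma)$ time. If it is completed, then by Lemma~\ref{lem:compose} it removes at least $\sigma/3$ rows, so such jobs cost $O(D)$ in all. By Lemma~\ref{lem:progress}, the abandoned ones cost $O(S\cdot n/S^2)=O(m)$.
\end{proof}

\begin{theorem}
\label{thm:main}
The max-min $k$-partitioning problem on a tree of $n$ vertices, and the min-max $k$-partitioning problem on a path of $n$ vertices, can be solved deterministically in $O(n)$ time.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:correct} and~\ref{lem:progress}, {\it CONTRACT} terminates and outputs $\lambda^*$. By Lemmas~\ref{lem:tests} and~\ref{lem:work}, a round takes
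\[
O\bigl(m\log^3(16n/m)+D\bigr)=O\bigl(\sqrt{mn}+D\bigr)
\]
time. The values of $D$ sum to at most $n$. Since $m\le(31/32)^jn$ after $j$ rounds, the values of $\sqrt{mn}$ sum to $O(n)$. Initialization takes $O(n)$ time, and Lemma~\ref{lem:greedy} recovers an optimal partition from $\lambda^*$ in $O(n)$ time.
\end{proof}

\section{Conclusion}

Two quantities account for the whole running time. The number of segments decreases geometrically and controls the cost of the feasibility tests. The number of table rows starts at $n$, never increases, and pays for building the tables. Because we may abandon the few jobs whose questions remain open, unweighted medians suffice, and we never need to represent the set of all candidate values.

The proof uses the fact that a vertex sees its children only through the sum of their outputs. The greedy test for min-max on a general tree \cite{KM} does not have this property, since it must choose which children to cut off. That problem is treated in \cite{F}, but neither in \cite{FZ} nor here. It would be interesting to find an equally short treatment of it, and of dispersion on trees.

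\end{document}
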